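\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Os}{\mathcal O^*}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{A short proof of the existence of nodal voids in clamped plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Enciso and Greilhuber: there are domains arbitrarily close to the unit disk on which a clamped plate eigenfunction of arbitrarily high frequency is positive on a disk of radius $0.44367\dots$. The domains are explicit up to one real parameter. The main tools are an energy estimate, the intermediate value theorem and a one-dimensional maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

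The vibration modes of a thin plate $D\subset\mathbb R^2$ with a clamped edge are the nonzero solutions of
\begin{equation}\label{eq:plate}
\Delta^2u=\lambda^2u\quad\text{in }D,\qquad u=\partial_nu=0\quad\text{on }\partial D.
\end{equation}
Here $D$ is a smooth bounded domain and $\lambda>0$. We call $\kappa=\sqrt\lambda$ the \emph{frequency} of $u$.

For the membrane equation $-\Delta u=\lambda u$, every disk of radius $C\lambda^{-1/2}$ in $D$ contains a zero of $u$, where $C$ is universal \cite[Section 4.2]{LMP}. Enciso and Greilhuber discovered that plates obey no such law. Their eigenfunctions can have \emph{nodal voids}, that is, zero-free regions whose size does not shrink as the frequency grows. To state the result, put
\[
\varrho(x)=\log x+\sqrt{1-x^2}-\log\big(1+\sqrt{1-x^2}\big),\qquad 0<x\le1,
\]
and let $r_\infty=0.44367\dots$ be the zero of $\varrho(x)+1-x$ in $(0,1)$.

\begin{theorem}[{Enciso--Greilhuber \cite[Theorem 1]{EG}}]\label{thm:main}
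One can find integers $N_1<N_2<\cdots$, domains $D_k$ tending to the unit disk $\D$ in the smooth topology, and solutions $u_k$ of \eqref{eq:plate} on $D_k$ with $\lambda_k\ge N_k^2$, such that $u_k$ is positive on a disk of radius
\[
r_\infty\exp\big(-4N_k^{-2/3}-(500+50\log N_k)N_k^{-1}\big).
\]
\end{theorem}

The purpose of this paper is to give a much shorter proof. We prove the following statement. After a slight dilation it yields Theorem~\ref{thm:main}, even with $N_k=\lfloor\sqrt{\lambda_k}\rfloor$ and with the radius $r_\infty$ itself.

\begin{theorem}\label{thm:explicit}
For infinitely many $N\in\mathbb N$ there is an $s\in[-\frac1{10},\frac1{10}]$ such that the domain
\[
\big\{r<1+N^{-\log N}(3+s\cos N\theta+\cos2N\theta+\cos3N\theta)\big\}
\]
has a clamped plate eigenfunction, with frequency in $(N,N+2N^{1/3})$, which is positive for $r\le r_\infty\exp(-6N^{-2/3})$.
\end{theorem}

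According to \cite[Theorem 2]{EG}, the constant $r_\infty$ is optimal for voids centered at the origin in nearly circular domains. Nodal voids had been found earlier for the Steklov problem by Bruno and Galkowski \cite{BG}. More recently, Kuperman, Lin and Mangoubi \cite{KLM} showed that plate eigenfunctions are exponentially close to solutions of the Helmholtz equation away from the boundary, and Liu, Tian and Yang \cite{LTY} obtained a sharp upper bound for the measure of their nodal sets. Whether the nodal sets of a fixed plate become dense is listed as open in \cite{KLM}, and we do not address that question.

The mechanism that creates the void is the one found in \cite{EG}. From that paper we take the unperturbed mode and its spectral gap, the dihedral symmetry, the profile $\cos2N\theta+\cos3N\theta$, the idea of making the Helmholtz component vanish at the origin, and the final comparison of two decay rates. The bulk of the proof in \cite{EG} consists in following a curve of domains along which two constraints hold exactly. This takes shape derivatives, bounds on higher derivatives of eigenfunctions in three parameters, a quantitative implicit function theorem, and two-sided uniform bounds on Bessel functions. We need none of these. We fix the size of the perturbation, let the eigenvalue move, and meet the one remaining constraint by the intermediate value theorem. The key point is that the second-order effect responsible for the void can be read off from a first-order estimate in $H^2$.

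Section~\ref{sec:ideas} sets up the argument. Section~\ref{sec:disk} concerns the disk, Section~\ref{sec:energy} contains the energy estimate, and Section~\ref{sec:choice} selects the parameter $s$. The proof ends in Section~\ref{sec:final}. No result of \cite{EG} is assumed. Unlike \cite{EG}, we do not try to estimate how large $N$ must be, since Theorem~\ref{thm:main} does not require it.

\section{Proof of Theorem 1: Setup and strategy}\label{sec:ideas}

\subsection{The domains}
Throughout, $N$ is a sufficiently large integer, $|s|\le\frac1{10}$, and
\[
t=N^{-\log N},\qquad h_s(\theta)=t\,(3+s\cos N\theta+\cos2N\theta+\cos3N\theta).
\]
Let $\Omega_s=\{r<1+h_s(\theta)\}$. Since $0<h_s<6t$, this domain contains $\overline\D$. We call a function \emph{symmetric} if it is even and $2\pi/N$-periodic in $\theta$, and we write $\avg{\cdot}$ for the average over $\theta$. Expanding the products gives
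\begin{equation}\label{eq:moments}
\avg{h_s\cos N\theta}=\frac s2\,t,\qquad \avg{h_s^2\cos N\theta}=\frac{1+7s}2\,t^2.
\end{equation}

The notations $A\lesssim B$ and $A=\Os(B)$ both mean that $|A|\le N^CB$ for an absolute constant $C$. Powers of $N$ are harmless, because $N^Ct^a\to0$ for all fixed $C,a>0$.

\subsection{The circular mean}
Let $u$ be an eigenfunction of frequency $\kappa$ on $\Omega_s$. As in \cite{EG}, we write $u=w-v$, where
\begin{equation}\label{eq:vw}
v=\frac{\Delta u-\kappa^2u}{2\kappa^2},\qquad w=\frac{\Delta u+\kappa^2u}{2\kappa^2}.
\end{equation}
Then $\Delta v=-\kappa^2v$ and $\Delta w=\kappa^2w$. The averages of $v$ and $w$ are regular radial solutions of the same equations, so $U(r)=\avg{u(r,\cdot)}$ is given by
\begin{equation}\label{eq:mean}
U(r)=w(0)I_0(\kappa r)-v(0)J_0(\kappa r),\qquad 0\le r\le1.
\end{equation}
Here $J_n$ and $I_n$ are the Bessel and modified Bessel functions.

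\subsection{Outline of the argument}
The disk has an eigenfunction of frequency about $N$ which behaves like $(1-r)^2\cos N\theta$ near the boundary. On $\Omega_s$, the unit circle lies at depth $h_s$ below the boundary. For the perturbed eigenfunction we therefore expect
\[
U(1)\approx\avg{h_s^2\cos N\theta},\qquad U'(1)\approx-2\avg{h_s\cos N\theta}.
\]
By \eqref{eq:moments}, the first quantity is positive and of size $t^2$ for all $s$, while the second runs from $t/10$ to $-t/10$. Hence $U'(1)/U(1)$ passes through the value $\kappa I_0'(\kappa)/I_0(\kappa)$. At that moment the $J_0$ term in \eqref{eq:mean} disappears, and $U(r)$ is at least of size $t^2e^{-\kappa(1-r)}$. By symmetry, all other Fourier modes of $u$ have order at least $N$, so they are at most of size roughly $e^{N\varrho(r)}$. The mean thus dominates when $\varrho(r)<r-1$, that is, when $r<r_\infty$. The next four sections prove these claims.

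\section{An isolated eigenvalue of the disk}\label{sec:disk}

By separation of variables, the symmetric eigenfunctions of $\D$ have a basis of the form $(aJ_n(\kappa r)+bI_n(\kappa r))\cos n\theta$ with $n\in\{0,N,2N,\dots\}$. The boundary conditions have a nonzero solution $(a,b)$ exactly when $\kappa$ is a zero of
\[
W_n=J_nI_n'-J_n'I_n=J_nI_{n+1}+J_{n+1}I_n,
\]
and this solution is unique up to a factor because $I_n(\kappa)>0$.

Let $j_{n,m}$ be the $m$th positive zero of $J_n$. We use the classical inequalities $n<j_{n,1}<j_{n+1,1}<j_{n,2}$ \cite[9.5.2]{AS} and the expansions
\begin{equation}\label{eq:zeros}
j_{n,m}=n+c_mn^{1/3}+\mathcal O(n^{-1/3}),\qquad c_1=1.8557\dots,\quad c_2=3.2446\dots,
\end{equation}
for $m=1,2$ and $n\to\infty$; see \cite{QW}. The following lemma and its proof are a simplified form of \cite[Lemma 5]{EG}.

\begin{lemma}\label{lem:gap}
The first positive zero $\xi$ of $W_N$ satisfies $\xi=N+c_1N^{1/3}+\mathcal O(1)$ and $J_N(\xi)\ne0$. For infinitely many $N$, it lies at distance at least $\frac13$ from the other positive zeros of $W_N$ and from all positive zeros of $W_0,W_{2N},W_{3N},\dots$.
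\end{lemma}

\begin{proof}
The Bessel equations give $(xW_n)'=2xJ_nI_n$. So $xW_n$ increases from $0$ on $(0,j_{n,1})$ and strictly decreases on $(j_{n,1},j_{n,2})$. At $j_{n+1,1}$ we have $W_n=J_nI_{n+1}<0$. Therefore
\[
j_{N,1}<\xi<j_{N+1,1},
\]
the other positive zeros of $W_N$ exceed $j_{N,2}$, and those of $W_n$ with $n\ge2N$ exceed $2N$. By \eqref{eq:zeros}, this proves everything except the claim about $W_0$.

The standard asymptotics as $x\to\infty$ \cite[9.2.1, 9.7.1]{AS} give
\[
\frac{W_0(x)}{I_0(x)}=J_0(x)\frac{I_1(x)}{I_0(x)}+J_1(x)=\frac2{\sqrt{\pi x}}\big(\sin x+\mathcal O(x^{-1})\big),
\]
so the large zeros of $W_0$ are within $o(1)$ of $\pi\mathbb Z$. By \eqref{eq:zeros}, $j_{N+1,1}-j_{N,1}\to1$. Hence $j_{N,1}\in\pi\mathbb Z+[0.5,1.6]$ for infinitely many $N$. For large such $N$ we get $\xi\in\pi\mathbb Z+[0.5,2.7]$, so that $\operatorname{dist}(\xi,\pi\mathbb Z)>0.4$.
\end{proof}

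From now on $N$ is one of these integers. Let $H$ be the space of real symmetric functions in $H_0^2(\D)$, with the Hilbert norm $\|f\|=\|\Delta f\|_{L^2(\D)}$. This norm is equivalent to the $H^2$ norm, with absolute constants. We normalize the eigenfunction of frequency $\xi$ as
\[
u_*=\phi(r)\cos N\theta,\qquad \phi=\frac{f_+-f_-}{\xi^2},\qquad f_+(r)=\frac{I_N(\xi r)}{I_N(\xi)},\quad f_-(r)=\frac{J_N(\xi r)}{J_N(\xi)}.
\]

\begin{lemma}\label{lem:mode}
We have $\|u_*\|^2\le2\pi$ and, for $0\le\delta\le1$,
\[
\phi(1-\delta)=\delta^2+\Os(\delta^3),\qquad \phi'(1-\delta)=-2\delta+\Os(\delta^2).
\]
\end{lemma}

\begin{proof}
We have $f_\pm(1)=1$, $f_+'(1)=f_-'(1)$ and $(r\partial_r)^2f_\pm=(N^2\pm\xi^2r^2)f_\pm$. Thus $\phi(1)=\phi'(1)=0$ and $\phi''(1)=2$. The differential equations also give Lommel's identity
\[
\frac d{dr}\Big[(N^2\pm\xi^2r^2)f_\pm^2-(rf_\pm')^2\Big]=\pm2\xi^2rf_\pm^2 .
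\]
Integrating over $(0,1)$ and subtracting the two cases, we find $\int_0^1(f_+^2+f_-^2)\,r\,dr=1$. Since $\Delta u_*=(f_++f_-)\cos N\theta$, it follows that $\|u_*\|^2\le2\pi$.

The Sobolev embedding and the elliptic estimate for the clamped problem on the fixed domain $\D$ \cite[Theorem 2.20]{GGS} now give
\[
\|u_*\|_{C^3(\overline\D)}\le C\|u_*\|_{H^6(\D)}\le C'\|\Delta^2u_*\|_{H^2(\D)}=C'\xi^4\|u_*\|_{H^2(\D)}\lesssim1.
\]
So $|\phi'''|\lesssim1$, and Taylor's formula finishes the proof.
\end{proof}

\section{An energy estimate for the perturbed eigenfunction}\label{sec:energy}

Fix a smooth function $\chi$, independent of $N$, with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,1]$. In polar coordinates, set
\[
\Phi_s(r,\theta)=\big(r+\chi(r)h_s(\theta),\,\theta\big).
\]
Then $\|\Phi_s-\mathrm{id}\|_{C^2}\lesssim t$, and $\Phi_s$ is a diffeomorphism from $\overline\D$ onto $\overline{\Omega_s}$ which preserves symmetry of functions. The next lemma is proved by the usual comparison of quadratic forms (see, e.g., \cite{BL}).

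\begin{lemma}\label{lem:energy}
There are symmetric eigenfunctions $u_s$ on $\Omega_s$, with frequencies $\kappa_s$, such that
\[
\kappa_s=\xi+\Os(t),\qquad u_s\circ\Phi_s=u_*+e_s,\qquad \|e_s\|\lesssim t,
\]
and $s\mapsto(\kappa_s,e_s)\in\mathbb R\times H$ is continuous. In particular, $\|u_s\|_{H^2(\Omega_s)}\lesssim1$.
\end{lemma}

\begin{proof}
For $f,g\in H$, let $Q(f,g)=\int_\D\Delta f\,\Delta g$ and $M(f,g)=\int_\D fg$. Let $Q_s(f,g)$ and $M_s(f,g)$ be the same integrals over $\Omega_s$, for the functions $f\circ\Phi_s^{-1}$ and $g\circ\Phi_s^{-1}$. The Jacobian of $\Phi_s$ is $1+\Os(t)$, and the pullback of $\Delta$ differs from $\Delta$ by a second-order operator with coefficients $\Os(t)$. Hence
\begin{equation}\label{eq:forms}
|(Q_s-Q)(f,g)|\lesssim t\|f\|\|g\|,\qquad |(M_s-M)(f,g)|\lesssim t\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
For $0\ne f\in H$, the function $f\circ\Phi_s^{-1}$ is an eigenfunction of frequency $\kappa$ if and only if $Q_s(f,g)=\kappa^4M_s(f,g)$ for all $g\in H$. Symmetric test functions suffice here, as one sees by averaging over the dihedral group.

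Let $\xi_1\le\xi_2\le\cdots$ be the frequencies of the symmetric eigenfunctions of $\D$, counted with multiplicity, and let $\xi=\xi_p$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:gap}
|1-\xi^4/\xi_i^4|\ge|1-\xi/\xi_i|\ge\frac1{3\xi+1}\ge\frac1{4N}\qquad(i\ne p).
\end{equation}
By \eqref{eq:forms} and the min--max principle, the $i$th symmetric frequency of $\Omega_s$ is $(1+\Os(t))\xi_i$, uniformly in $i$. Call the $p$th one $\kappa_s$. Then $\kappa_s=\xi+\Os(t)$, and \eqref{eq:gap} shows that $\kappa_s$ is simple in the symmetric spectrum.

Write a corresponding eigenvector as $f=\alpha u_*+e$ with $Q(e,u_*)=0$. The form $Q-\xi^4M$ annihilates $u_*$, so \eqref{eq:forms} gives
\[
(Q-\xi^4M)(e,g)=(Q-\xi^4M)(f,g)-(Q_s-\kappa_s^4M_s)(f,g)=\Os(t\|f\|\|g\|)
\]
for all $g\in H$. In a $Q$-orthonormal basis of eigenfunctions of $\D$, this form is diagonal with entries $1-\xi^4/\xi_i^4$. Thus \eqref{eq:gap} yields $\|e\|\lesssim t\|f\|$. In particular $\alpha\ne0$, and we normalize $f$ by $\alpha=1$. Then $\|e\|\lesssim t(\|u_*\|+\|e\|)$, so $\|e\|\lesssim t$ by Lemma~\ref{lem:mode}. Put $e_s=e$ and $u_s=f\circ\Phi_s^{-1}$.

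Finally, $Q_s$ and $M_s$ are norm-continuous in $s$. So is the compact $Q_s$-self-adjoint operator $T_s$ defined by $Q_s(T_sf,g)=M_s(f,g)$. Its $p$th eigenvalue $\kappa_s^{-4}$ is simple for every $s$, so this eigenvalue and its eigenprojection are continuous \cite[Section IV.3.5]{Kato}. Hence the eigenvector normalized by $\alpha=1$ is continuous too.
\end{proof}

\section{Choosing a suitable perturbation}\label{sec:choice}

Let $v_s$, $w_s$ and $U_s$ be the functions associated with $u_s$ in \eqref{eq:vw} and \eqref{eq:mean}.

\begin{lemma}\label{lem:choice}
There is an $s\in[-\frac1{10},\frac1{10}]$ such that
\[
U_s(r)\ge\tfrac1{10}\,t^2e^{-\kappa_s(1-r)}\qquad\text{for }0\le r\le1.
\]
\end{lemma}

\begin{proof}
Near $r=1$ we have $u_s(r,\theta)=(u_*+e_s)(r-h_s(\theta),\theta)$. Put
\[
E(\theta)=\Big(\int_{1/2}^1|\partial_r^2e_s(r,\theta)|^2\,dr\Big)^{1/2},
\]
so that $\avg E\le C\|e_s\|\lesssim t$. Both $e_s$ and $\partial_re_s$ vanish at $r=1$. Integrating from there and using the Cauchy--Schwarz inequality, we get
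\[
|\partial_re_s(1-h_s,\theta)|\le h_s^{1/2}E(\theta),\qquad |e_s(1-h_s,\theta)|\le h_s^{3/2}E(\theta).
\]
We apply Lemma~\ref{lem:mode} with $\delta=h_s(\theta)$, average over $\theta$, and use \eqref{eq:moments}. The result is
\begin{equation}\label{eq:data}
U_s(1)=\frac{1+7s}2\,t^2+\Os(t^{5/2}),\qquad U_s'(1)=-st+\Os(t^{3/2}).
\end{equation}
In particular, $U_s(1)\ge t^2/10$ for all $|s|\le\frac1{10}$.

The formula $I_0(x)=\avg{e^{x\cos\theta}}$ shows that $|I_0'|\le I_0$. Eliminating $w_s(0)$ from \eqref{eq:mean} and its derivative at $r=1$, we therefore find
\[
\kappa_s\frac{W_0(\kappa_s)}{I_0(\kappa_s)}\,v_s(0)=U_s'(1)-\kappa_s\frac{I_0'(\kappa_s)}{I_0(\kappa_s)}\,U_s(1)=-st+\Os(t^{3/2}).
\]
By Lemma~\ref{lem:gap}, $W_0$ has no zero in $(\xi-\frac13,\xi+\frac13)$, an interval containing every $\kappa_s$. So $v_s(0)$ has opposite signs at $s=\pm\frac1{10}$.

Moreover, $v_s(0)$ is continuous in $s$. Indeed, $\Phi_s$ is the identity on $B=\{r<\frac14\}$, so $s\mapsto v_s\in L^2(B)$ is continuous by Lemma~\ref{lem:energy}, and $\int_Bv_s\,J_0(\kappa_sr)=v_s(0)\int_BJ_0(\kappa_sr)^2$.

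Hence $v_s(0)=0$ for some $s$. For this $s$, \eqref{eq:mean} and $|I_0'|\le I_0$ give
\[
U_s(r)=U_s(1)\frac{I_0(\kappa_sr)}{I_0(\kappa_s)}\ge\tfrac1{10}\,t^2e^{-\kappa_s(1-r)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem 1: Conclusion}\label{sec:final}

Fix $s$ as in Lemma~\ref{lem:choice} and drop it from the notation. Recall that
\begin{equation}\label{eq:kappa}
\kappa=N+c_1N^{1/3}+\mathcal O(1),\qquad 0<c_1<1.86.
\end{equation}
It remains to bound $u-U$. We use that $\varrho(1)=0$, $\varrho(0^+)=-\infty$ and $x\varrho'(x)=\sqrt{1-x^2}$. The barrier below is the function that appears in Kapteyn's inequality $J_n(nx)\le e^{n\varrho(x)}$ \cite[Section 8.7]{Watson}; compare also \cite[Lemma 4]{EG}.

\begin{lemma}\label{lem:decay}
If $x=\kappa r/(N-1)$ lies in $(0,\frac12]$, then $|u(r,\theta)-U(r)|\lesssim e^{N\varrho(x)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:energy}, $\int_\D(v^2+w^2)\lesssim1$. So there is a radius $R\in[\frac{N-1}\kappa,\frac N\kappa]\subset(\frac12,1)$ at which $\avg{v^2+w^2}\lesssim1$. Let $n\in\{N,2N,\dots\}$, and let $y(r)$ be the coefficient of $\cos n\theta$ in the Fourier series of $w$ or of $v$. Then $y(0)=0$ and $|y(R)|\le A$, with $A\lesssim1$ independent of $n$. Since $\kappa R\le n$, on $(0,R)$ we have
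\[
(r\partial_r)^2y=Py,\qquad P=n^2\pm\kappa^2r^2\ge n^2(1-r^2/R^2)>0.
\]
The function $z(r)=Ae^{n\varrho(r/R)}$ satisfies $z(0^+)=0$, $z(R)=A$ and $r\partial_rz=n\sqrt{1-r^2/R^2}\,z$. The square root is decreasing, so
\[
(r\partial_r)^2z\le n^2(1-r^2/R^2)z\le Pz .
\]
Thus $g=y-z$ satisfies $(r\partial_r)^2g\ge Pg$, and it cannot have a positive maximum in $(0,R)$. As $g\le0$ at both endpoints, $y\le z$. The same applies to $-y$, so $|y|\le z$ on $(0,R)$.

By symmetry, $u-U$ contains only the modes $\cos n\theta$ considered above. Since $r/R\le x\le\frac12$ and $\varrho$ is increasing, with $\varrho(\frac12)<0$, we conclude that
\[
|u(r,\theta)-U(r)|\le2A\sum_{m\ge1}e^{mN\varrho(x)}\lesssim e^{N\varrho(x)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The frequency bound follows from \eqref{eq:kappa}, and $u(0)=U(0)>0$. Let $0<r\le r_\infty\exp(-6N^{-2/3})$ and $x=\kappa r/(N-1)$. For large $N$, \eqref{eq:kappa} gives
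\[
\kappa-N+1\le1.86\,N^{1/3},\qquad \log\frac x{r_\infty}\le(1.86-6)N^{-2/3}=-4.14\,N^{-2/3}.
\]
In particular $x<r_\infty<\frac12$. The function $\psi(x)=\varrho(x)+1-x$ vanishes at $r_\infty$ and satisfies $x\psi'(x)=\sqrt{1-x^2}-x\ge0.45$ on $(0,r_\infty]$. Therefore
\[
\psi(x)\le0.45\log\frac x{r_\infty}\le-1.863\,N^{-2/3},
\]
and so
\begin{equation}\label{eq:exponent}
N\varrho(x)+\kappa(1-r)=N\psi(x)+(\kappa-N)+x\le-0.003\,N^{1/3}.
\end{equation}
By Lemmas~\ref{lem:choice} and~\ref{lem:decay},
\[
\frac{|u(r,\theta)-U(r)|}{U(r)}\le N^C\exp\big(2(\log N)^2-0.003\,N^{1/3}\big).
\]
The right-hand side is less than $1$ for large $N$, and then $u(r,\theta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dilate the domains and eigenfunctions of Theorem~\ref{thm:explicit} by the factor $a_N=\exp(6N^{-2/3})$. The new eigenfunctions are positive on the closed disk of radius $r_\infty$, and their frequencies $\kappa/a_N$ tend to infinity. The new domains are the images of $\D$ under $a_N\Phi_s$. These maps tend to the identity in every $C^m(\overline\D)$, because $a_N\to1$ and $\|\Phi_s-\mathrm{id}\|_{C^m}\le C_mN^{m-\log N}$. Pass to a subsequence along which the integer parts of the frequencies strictly increase, and call these integers $N_k$. Then $\lambda_k\ge N_k^2$, and the radius required in Theorem~\ref{thm:main} is smaller than $r_\infty$.
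\end{proof}

We end with a comment on the constants. One can also skip the dilation and take $N_k=\lfloor N/2\rfloor$, since $4\cdot2^{2/3}>6$. In the proof given in \cite{EG}, $N_k$ is the order of the symmetry, which the statement of Theorem~\ref{thm:main} does not ask for. The last step of that proof appears to omit the term $\kappa-N$ of \eqref{eq:exponent}, which is why Theorem~\ref{thm:explicit} has a $6$ in place of their $4$. As shown above, this has no effect on Theorem~\ref{thm:main}.

\end{document}
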